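\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Complete Convergence for Additive Growth Models\\ without Positive Correlations or Finite Range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove complete convergence for irreducible additive multi-type growth models on $\Z^d$ that are symmetric under $x\mapsto-x$ and in which sites can empty spontaneously. Positive correlations are not required, and the rates need only be summable. Without any symmetry, we show that survival is equivalent to the existence of a non-trivial invariant measure, that complete convergence holds in an open convex set of moving frames, and that the survival probability is continuous in the rates. In particular, the contact process with stirring and the contact process with any summable kernel die out at criticality.
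\end{abstract}

\section{Introduction}
Bezuidenhout and Grimmett \cite{BG} showed that a contact process on $\Z^d$ that survives can be compared to highly supercritical oriented percolation. It follows that the critical process dies out, and that the law of the process converges from every initial state. Their construction uses positive correlations, symmetry under reflection in each coordinate, and finite range. Foxall \cite[Theorem 1.4]{Fox} extended complete convergence to irreducible additive multi-colour growth models with the same symmetry, in which every transition is either productive or destructive. This last condition supplies the positive correlations, and the proof is for finite range.

Each of the three hypotheses has been studied. Bezuidenhout and Gray \cite{BGr} proved extinction at criticality without symmetry, for finite-range attractive spin systems, and Hartarsky and Szab\'o \cite{HS} describe the supercritical phase of asymmetric oriented percolation. Building on \cite{GH}, Bethuelsen and Namugera \cite{BN} treat long-range contact processes whose kernel is either $O(|y|^{-\alpha})$ with $\alpha>2d+1$, or has all the symmetries of the lattice and is comparable to $|y|^{-\alpha}$ with $\alpha>d$. Campailla and Swart \cite{CS} prove sharpness of the phase transition on countable groups, for a class of additive systems with productive and destructive transitions. For the two-stage contact process they deduce that survival and non-triviality of the upper invariant measure agree away from the critical surface. All of these models have positive correlations. That property fails as soon as particles can move, and Marchand, Marcovici and Siest \cite{MMS} identify this as the obstacle to treating the contact process with stirring. Here we remove positive correlations and finite range together, and determine what remains true without symmetry.

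We use the framework of \cite{Fox}. Let $F$ be a finite set of types with a least element $0$ and a join $\vee$. A mapping $e:F^T\to F^T$, with finite \emph{support} $T\subset\Z^d$, is \emph{additive} if it preserves joins and the zero configuration. An \emph{additive model} $\eta_t$ is given by countably many additive mappings $e_i$ with supports $T_i$ and rates $r_i>0$. Every translate of $e_i$ is applied at the times of its own Poisson process of rate $r_i$. We assume throughout that
\begin{equation}\label{sum}
\sup_i|T_i|\le M<\infty\qquad\text{and}\qquad\sum_ir_i<\infty .
\end{equation}
There is no condition on the diameters of the $T_i$. A \emph{word} is a finite sequence of translates of the $e_i$, applied in order. The model has \emph{spontaneous death} if there is a word $k$, the \emph{death word}, such that $k(\eta)\le\eta$ and $k(\eta)(0)=0$ for all $\eta$. This holds, for instance, if sites are emptied at a positive rate.

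A \emph{colour} is a non-zero type that is not the join of two smaller types, and a \emph{particle} is a pair $(x,a)$ of a site and a colour. Write $\delta_x(a)$ for the configuration with $a$ at $x$ and $0$ elsewhere. A mapping $e$ \emph{produces} $(y,b)$ from $(x,a)$ if $b\le e(\delta_x(a))(y)$. The model is \emph{irreducible} if a chain of productions leads from any particle to any other, and \emph{locally irreducible} if this holds for any two particles at the same site. Let $\sigma(\eta_0)$ be the probability that the process started from $\eta_0$ never reaches the zero configuration. The model \emph{survives} if $\sigma(\eta_0)>0$ for some finite $\eta_0$. Let $\nu$ be the upper invariant measure and $\delta_0$ the point mass at the zero configuration.

\begin{theorem}\label{thmcc}
An irreducible additive model with spontaneous death, whose transition law is invariant under $x\mapsto-x$, satisfies
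\[
\eta_t\Rightarrow(1-\sigma(\eta_0))\delta_0+\sigma(\eta_0)\nu\qquad\text{for every }\eta_0 .
\]
\end{theorem}

The models of \cite[Theorem 1.4]{Fox} have spontaneous death: take a word that kills the largest type at the origin and delete its productive letters. Some such hypothesis is needed, since the voter model satisfies all the others and violates the conclusion. Some symmetry is needed too, since the population may drift away. Both examples are in Section \ref{secex}. The next result shows that drift is the only effect of asymmetry.

\begin{theorem}\label{thmframe}
An irreducible additive model with spontaneous death survives if and only if $\nu\ne\delta_0$. If it survives, there is a non-empty open convex set $U\subseteq\R^d$ such that, whenever $x_t\in\Z^d$ and $x_t/t\to v\in U$,
\begin{equation}\label{frame}
\eta_t(x_t+\cdot)\Rightarrow(1-\sigma(\eta_0))\delta_0+\sigma(\eta_0)\nu\qquad\text{for every }\eta_0 .
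\end{equation}
If productions have bounded length, $v\notin\overline U$ and $\eta_0$ is finite, then $\eta_t(x_t+\cdot)\Rightarrow\delta_0$.
\end{theorem}

For the last result, regard the rates as a non-negative element $r$ of $\ell^1$ of the countable set of additive mappings on at most $M$ sites, taken up to translation.

\begin{theorem}\label{thmcont}
The measure $\nu$, and $\sigma(\eta_0)$ for finite $\eta_0$, are continuous functions of $r$ at every locally irreducible model with spontaneous death. In particular, if such a model survives, it still does so after a small change of rates, or after all but a suitable finite set of mappings are removed.
\end{theorem}

We leave two questions open. We do not describe the limit for $v\in\partial U$. We also do not know whether spontaneous death can be weakened to the requirement that finite configurations can die out, in both the model and its dual.

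The use of large finite configurations as seeds comes from \cite{BG}, tilted regions from \cite{BGr}, and the meeting of the process with its dual from \cite{DS}. The main new ingredient is a variance inequality. It says that spontaneous death keeps increasing functions from being almost perfectly negatively correlated. We use it to show that a surviving population cannot move about as one narrow clump.

Section \ref{secgraph} sets up the graphical method. Section \ref{secvar} proves the variance inequality, and Section \ref{seclong} controls long-range transitions. Section \ref{secperc} gives a criterion for comparison with oriented percolation, which we verify in Section \ref{secspread}, proving Theorem \ref{thmcont}. Theorems \ref{thmcc} and \ref{thmframe} are proved in Section \ref{seccomp}, and Section \ref{secex} contains examples.

\section{Graphical method and seeds}\label{secgraph}
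We call the Poisson events \emph{marks}, and write $\F_t$ for their filtration. A mark at time $t$ \emph{touches} $(x,t)$ for each $x$ in its support. Each site is touched at rate at most $\Lambda=M\sum_ir_i$. A \emph{path} is a particle moving forward in time that may lower its colour at any moment, and that passes to a particle produced from it at each mark touching its site.

Identify a configuration with the set of particles below it, and let $\eta^E_t$ be the set of particles reached at time $t$ by paths from $E$ at time $0$. By additivity, taking the join at each site recovers the original process. This is a multi-colour lift as in \cite{Fox,SS}. It is again an additive model with the same death word, and we work with it from now on. A finite configuration stays finite, by comparison with a branching process. Write $|\eta|$ for the number of active, that is non-empty, sites.

Following paths backwards gives the \emph{dual}, an additive model with the order on colours reversed. It inherits \eqref{sum} and either form of irreducibility. It also inherits spontaneous death, which says that paths through the death word return to their own site, do not raise their colour, and do not start or end at the origin. If $\hat\sigma$ is the survival probability of the dual, then for a finite set $B$ of particles
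\begin{equation}\label{dual}
\nu(\eta:\eta\cap B\ne\emptyset)=\hat\sigma(B).
\end{equation}
These probabilities determine $\nu$, by inclusion and exclusion.

Until Section \ref{secex} the model is locally irreducible and has spontaneous death. Constants $c,C>0$ may change from line to line.

One mark can touch distant sites, so events in disjoint regions need not be independent. The following martingale form of Finner's inequality \cite{Fin} is a substitute.

\begin{lemma}\label{trials}
Let $s_1,\dots,s_n$ be stopping times. On $\{s_i<\infty\}$, let $D_i\subset\Z^d\times(s_i,\infty)$ be determined by $\F_{s_i}$, and let $G_i$ be an event determined by $\F_{s_i}$ and the marks touching $D_i$, with $\P(G_i\mid\F_{s_i})\ge p$. Suppose no point lies in more than $k$ of the $D_i$. Then
\begin{align*}
\P(\text{all }s_i<\infty,\text{ no }G_i\text{ occurs})&\le(1-p)^{n/(kM)},\\
\P(\text{all }s_i<\infty,\text{ at most }j\text{ of the }G_i\text{ occur})&\le(2^je^{-pn/2})^{1/(kM)}.
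\end{align*}
\end{lemma}
\begin{proof}
Let $Y_i=1-\theta1_{G_i}$, with $\theta=1$ for the first bound and $\theta=1/2$ for the second. Put $X^i_t=\E[Y_i\mid\F_t]/\E[Y_i\mid\F_{s_i}]$ for $t\ge s_i$, and $X^i_t=1$ before $s_i$ or if the denominator vanishes. This non-negative martingale is the compensated sum of its jumps, which occur only at marks touching $D_i$. A mark multiplies each $X^i$ by a factor $1+a_i$, with $a_i\neq0$ for at most $kM$ indices. By the inequality of arithmetic and geometric means,
\[
\prod_i(1+a_i)^{1/(kM)}\le1+\frac1{kM}\sum_ia_i .
\]
So $\prod_i(X^i_t)^{1/(kM)}$ is a supermartingale, by It\^o's formula. Since $X^i_\infty\ge Y_i/(1-\theta p)$ when $s_i<\infty$, Markov's inequality gives both bounds.
\end{proof}

Suppose a word has its supports in a finite set $B$. With positive probability, the marks touching the \emph{box} $(x+B)\times(t,t+1]$ are exactly the letters of the word translated by $x$, in order. We then say that an \emph{attempt} of the word at $(x,t)$ succeeds.

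A \emph{seed} is a non-empty finite configuration $A$ that some word produces from a particle at the origin. By local irreducibility the colour of that particle is immaterial. A \emph{copy} of $A$ at \emph{position} $x$ is an occurrence of $x+A\subseteq\eta_t$. It is \emph{produced inside} a spacetime region if $(x,t)$ lies in the region and each of its particles is reached by a path in the region. Write $q=1-\sigma$. Then $q(\eta_t)$ is a martingale.

\begin{lemma}\label{seed}
Let $E$ be finite. Almost surely on survival, $q(\eta^E_t)\to0$ and $|\eta^E_t|\to\infty$. For any seed $A$, the probability that $\eta_t^E$ is non-empty and contains no copy of $A$ tends to $0$. If the model survives, there are seeds with $\sigma(A)$ arbitrarily close to $1$.
\end{lemma}
\begin{proof}
The first limit is L\'evy's zero-one law. Using the death word, $q(\eta)\ge c_N>0$ whenever $|\eta|\le N$, which gives the second. For the next claim, attempt to produce a copy from each active site at time $t-1$ and use Lemma \ref{trials}. If the model survives then, by additivity, so does a single particle at the origin with positive probability. For $A$ take a value of its process that has positive probability and small $q$.
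\end{proof}

\section{A substitute for positive correlations}\label{secvar}
We first show that a word can be inserted into the graphical construction at a bounded cost. Local modification of this kind is familiar from \cite{AG}. Here we make room for the word by compressing time locally. Let $\Phi$ be the random mapping given by the marks in a time interval $(0,s]$.

\begin{lemma}\label{insert}
Let $k$ be a word with $n$ letters and supports in a finite set $B$, and let $k_x$ be its translate by $x$. There are $s\in(0,1]$ and $C$, depending only on $M,\Lambda,|B|,n$ and the smallest rate of a letter, such that for bounded measurable $f$ and any $\eta$,
\begin{align}
\sum_x\big(\E f(\Phi k_x\eta)-\E f(\Phi\eta)\big)^2&\le C\Var f(\Phi\eta),\label{bessel}\\
|\E f(\Phi k\eta)|&\le C\big(\E f(\Phi\eta)^2\big)^{1/2}.\label{ltwo}
\end{align}
\end{lemma}
\begin{proof}
Let $\mathcal C_x$ be the smallest set of sites that contains $x+B$ and the support of every mark in $(0,s]$ touching it. Let $N_x$ be the number of these marks. For small $s$ they are dominated by a subcritical branching process, so $\mathcal C_x$ is finite. Move each of them from its time $t$ to $(s+t)/2$, and insert the letters of $k_x$ at ordered uniform times in $(0,s/2]$. No mark joins $\mathcal C_x$ to its complement, so the new mapping is $\Phi k_x$.

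The operation leaves $\mathcal C_x$ unchanged, and the old marks can be recovered from the new ones. The new marks therefore have a density with respect to the Poisson law, namely
\[
Z_x=\frac{n!\,(2/s)^n}{\prod r}\;2^{N_x-n}\;1\{\text{the marks touching $\mathcal C_x$ in $(0,s/2]$ spell $k_x$}\},
\]
where the product is over the rates of the letters. Thus $\E Z_x=1$ and $\E f(\Phi k_x\eta)=\E[Z_xf(\Phi\eta)]$.

We claim that $\sum_x|\Cov(Z_0,Z_x)|\le C$. Take independent sets of marks $\omega,\omega'$. Let $\omega''$ consist of the marks of $\omega$ that touch $\mathcal C_0(\omega)$ and the marks of $\omega'$ that do not. Then $\omega''$ has the Poisson law and $Z_0(\omega'')=Z_0(\omega)$, so
\[
\Cov(Z_0,Z_x)=\E\big[Z_0(\omega)\,(Z_x(\omega'')-Z_x(\omega'))\big].
\]
The difference vanishes unless $\mathcal C_x(\omega')$ meets $\mathcal C_0(\omega)$. Let $\mathcal C^*$ be the smallest set that contains $B+B-B$, and contains $T+B-B$ for the support $T$ of every mark of $\omega\cup\omega'$ touching it. Let $N^*$ count those marks. If the difference is non-zero then $x+B\subseteq\mathcal C^*$, and all three densities are at most $C2^{N^*}$. So the sum is at most $C\E[(1+N^*)4^{N^*}]$. Now $N^*$ is dominated by the total progeny of a branching process with Poisson offspring of mean $Cs$. This expectation is therefore bounded for small $s$, which proves the claim.

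Inequality \eqref{ltwo} follows by Cauchy--Schwarz. For \eqref{bessel} put $a_x=\Cov(Z_x,f(\Phi\eta))$. By translation invariance and the claim, $\Var\sum a_xZ_x\le C\sum a_x^2$ for any finite sum. Hence
\[
\sum a_x^2=\Cov\Big(\sum a_xZ_x,\,f(\Phi\eta)\Big)\le\Big(C\sum a_x^2\Big)^{1/2}\big(\Var f(\Phi\eta)\big)^{1/2}.\qedhere
\]
\end{proof}

For a set $T$ of at most $M$ sites, let $k_T$ be the word obtained by applying the death word at each site of $T$. Then $k_T\eta\subseteq\eta\setminus T$, where $\eta\setminus T$ denotes $\eta$ with the sites of $T$ emptied. Lemma \ref{insert} applies to $k_T$ with constants that do not depend on $T$. Taking $f=q$ in \eqref{ltwo} gives
\begin{equation}\label{remove}
q(\eta\setminus T)\le C\sqrt{q(\eta)} .
\end{equation}

\begin{proposition}\label{var}
There is $C_0$, depending only on $M$, $\Lambda$, and the length and rates of the death word, such that for bounded increasing $f,g$, finite $\eta_0$ and $\tau\ge1$,
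\[
\Var\E[f(\eta_\tau)\mid\F_{\tau-1}]\le C_0\Var\big(f(\eta_\tau)+g(\eta_\tau)\big).
\]
\end{proposition}
\begin{proof}
Let $f_t(\eta)=\E f(\eta^\eta_{\tau-t})$, define $g_t$ likewise, and put $w_t=f_t+g_t$. These functions are increasing. For a translate $e$ of one of the mappings, with rate $r_e$, write $\Delta_ef_t=f_t(e\eta_t)-f_t(\eta_t)$. The quadratic variation of the martingale $f_t(\eta_t)$ gives
\begin{equation}\label{qv}
\Var f_{\tau-1}(\eta_{\tau-1})=\E\int_0^{\tau-1}\sum_er_e(\Delta_ef_t)^2\,dt,
\end{equation}
and the same holds for $w$.

Let $T$ be the support of $e$ and let $K_{e,t}=w_t(\eta_t)-w_t(k_T\eta_t)$. Since $k_T\eta_t$ lies below both $\eta_t$ and $e\eta_t$, both $\Delta_ef_t$ and $\Delta_eg_t$ are at least $-K_{e,t}$. Their sum is $\Delta_ew_t$, so
\[
|\Delta_ef_t|\le|\Delta_ew_t|+K_{e,t}.
\]
Apply \eqref{bessel} to $w_{t+s}$ and the translates of each $k_{T_i}$, and sum over $i$ with weights $r_i$. This gives
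\[
\sum_er_eK_{e,t}^2\le C\Var\big(w_{t+s}(\eta_{t+s})\mid\F_t\big).
\]
Martingale increments are orthogonal, so the expected integral of the right side over $t\in[0,\tau-1]$ is at most $Cs\Var w_\tau(\eta_\tau)$. Substituting in \eqref{qv} completes the proof.
\end{proof}

\section{Long-range transitions}\label{seclong}
Fix a unit vector $u$ and let $\pi(x)=\langle u,x\rangle$. In this section and Section \ref{secspread}, the \emph{length} of a production from $x$ to $y$ is $|\pi(y-x)|$. The model \emph{truncated at $L$} has the same marks, but paths may not use productions longer than $L$. It is additive, and Proposition \ref{var} holds for it with the same $C_0$. A \emph{leap} is a mark at which a particle of the truncated process makes a production of length in $(L/2,L]$.

For a colour $a$ and $I\subseteq(0,\infty)$, let $\lambda_a(I)$ be the sum, over $y$ with $|\pi(y)|\in I$, of the rate at which $(0,a)$ produces something at $y$. Then $\lambda=\sum_a\lambda_a$ is a finite measure. The \emph{volume} of a process is $\int_0^\infty|\eta_t|\,dt$.

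\begin{lemma}\label{volume}
The probability that the process has volume at least $V$, but makes productions of length in $I$ at no more than $j$ marks, is at most $2^je^{-cV\lambda(I)}$. This also holds for the truncated model if $L$ is large and $I\subseteq(0,L]$. It holds for the process confined to a strip $\{|\pi(x)|\le W\}$ if we count productions made by the process confined to $\{|\pi(x)|\le W+C\}$.
\end{lemma}
\begin{proof}
Let $B$ contain the supports of words changing any colour at the origin to any other. Going forward in time, select an active point whenever its box is disjoint from the boxes already selected. Each selection excludes volume at most $|B|^2$, so volume $V$ forces at least $V/|B|^2$ selections. Choose $a$ to maximize $\lambda_a(I)$. A selected point succeeds if its colour is changed to $a$ in the first half of its box, and the next mark touching its site arrives in the second half and makes a production of length in $I$. This has probability at least $c\lambda(I)$. One mark accounts for at most $M$ successes, so Lemma \ref{trials} gives the bound.
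\end{proof}

\begin{proposition}\label{scale}
Let $\eps<1/4$, let $A$ be a seed with $\sigma(A)>1-\eps$, and let $N\ge1$. There are arbitrarily large $L$ for which the process started from $A$ and truncated at $L$ dies out after at most $N$ leaps with probability at most $3\eps$.
\end{proposition}
\begin{proof}
Let $\xi^j$ be the process truncated at $2^j$. Put $m_j=\lambda((2^{j-1},2^j])$ and $\bar m_j=\sum_{i>j}m_i$. By Lemma \ref{volume} it suffices to show, for a large constant $N'$, that infinitely many $j$ satisfy
\begin{equation}\label{good}
\P(\xi^j\text{ dies out with volume less than }N'/m_j)\le2\eps,
\end{equation}
where $N'/0=\infty$. This is clear if $\bar m_j=0$ for some $j$, so suppose otherwise.

\emph{Step 1.} We show that for every $K$,
\begin{equation}\label{tail}
\limsup_{j\to\infty}\P(\xi^j\text{ dies out with volume less than }K/\bar m_j)\le q(A)<\eps .
\end{equation}
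Call a mark a \emph{cut} if truncation changes its effect on $\xi^j$. Fix a small $\delta$, and by Lemma \ref{seed} choose $t_1$ with $\P(q(\eta^A_{t_1})\le\delta)\ge\sigma(A)-\delta$. The probability of a cut before $t_1$ tends to $0$ as $j\to\infty$.

Between cuts, $\xi^j$ evolves as the untruncated process, for which $q$ is a martingale. So if $q(\xi^j)\le\delta$ at a stopping time, then $q(\xi^j)\le\sqrt\delta$ until just before the next cut, except with probability $\sqrt\delta$. By \eqref{remove} we then have $q(\xi^j)\le C\delta^{1/4}$ just after the cut. Iterate this $n$ times and let $\delta\to0$. It follows that $\xi^j$ dies out before its $n$th cut with probability at most $q(A)+o(1)$. The expected number of cuts before the volume reaches $K/\bar m_j$ is at most $K$. So there are $n$ such cuts with probability at most $K/n$, and \eqref{tail} follows.

If $\limsup m_j/\bar m_j>0$, then \eqref{tail} implies \eqref{good} for infinitely many $j$. (A tail condition in this spirit is assumed in \cite{GH,BN}.) From now on suppose that $m_j/\bar m_j\to0$, and that \eqref{good} fails for all large $j$.

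\emph{Step 2.} Let $V(j)$ be the volume of the process started from $A$ and confined to $|\pi(x)|\le2^j$. Since $\bar m_{j-1}/\bar m_j\to1$, we have
\[
\int_{(0,2^j]}y\,\lambda(dy)\le C+\sum_{i=1}^j2^im_i=o(2^j\bar m_j).
\]
Hence the expected total length of the productions made by $\xi^j$, before its volume reaches $K/\bar m_j$, is $o(2^j)$. With \eqref{tail} this shows that for any $K$ and all large $j_0$,
\[
\P(V(j_0)\ge V_0)\ge1-3\eps/2,\qquad\text{where }V_0=K/\bar m_{j_0}.
\]

\emph{Step 3.} Put $V_i=2^iV_0$ and $k_i=k_0+i$. We choose $k_0$ large, then $K>\sum_i2^{-i}k_i(k_i+6N')$, and then $j_0$ large. We construct $j_0<j_1<\cdots$ such that $\P(V(j_i)\ge V_i)\ge1-2\eps$ and
\begin{equation}\label{mass}
\bar m_{j_i}-\bar m_{j_{i+1}}\le k_i(k_i+6N')/V_i .
\end{equation}
Summing \eqref{mass} over $i$ gives $\bar m_{j_0}<K/V_0=\bar m_{j_0}$, the desired contradiction.

Suppose $j_i$ has been found. For $j>j_i$ the process defining $V(j_i)$ is contained in $\xi^j$, so the failure of \eqref{good} gives $m_j\le N'/V_i$. Starting after $j_i$, do the following $k_i$ times: skip four indices, then take the shortest run of consecutive indices over which $\sum m_j\ge k_i/V_i$. Let $j_{i+1}$ be the index following the last run. Each run has mass at most $(k_i+N')/V_i$, so \eqref{mass} holds. The choice of $K$ ensures that enough mass always remains for the runs to exist.

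A run $\{l,\dots,l'\}$ corresponds to lengths in $(2^{l-1},2^{l'}]$. Suppose $V(j_i)\ge V_i$. By Lemma \ref{volume}, except with probability $k_ie^{-ck_i}$, for each run the process confined to $|\pi(x)|\le2^{j_i+1}$ makes a production of such a length. At the first one, attempt to make a copy of $A$ from the new particle. Then run that copy, confined to the strip of half-width $2^{j_i}$ around its position. This yields volume at least $V_i$ with conditional probability at least some $c(A)>0$. It uses only marks touching $\{2^{l-2}<|\pi(x)|<2^{l'+1}\}$. These regions are disjoint from each other and from the original strip. By Lemma \ref{trials} one of the $k_i$ trials succeeds, except with probability $e^{-c(A)k_i/M}$, and then $V(j_{i+1})\ge2V_i$. If $k_0$ is large, the exceptional probabilities sum over $i$ to less than $\eps/2$. This completes the construction.
\end{proof}

\section{Comparison with oriented percolation}\label{secperc}
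In this section $\pi$ is either $\langle u,\cdot\rangle$ or the identity on $\R^d$, and the model may be any additive model satisfying \eqref{sum}. Fix a seed $A$, a time $\tau$, a velocity $v$ and a radius $W$. Let $S$ be the set of values $\pi(x)$, over the positions $x$ of copies at time $\tau$ produced from $A$ inside the \emph{tube}
\[
\{(x,t):0\le t\le\tau,\ |\pi(x)-tv|\le W\}.
\]
Put $S^\circ=S$ if $S\ne\emptyset$, and $S^\circ=\{\tau v\}$ otherwise. The following criterion needs only a small advantage on average in each direction. The steering rule in its proof is Blackwell's \cite{Bla}.

\begin{lemma}\label{block}
For $\beta>0$ there is $c_\beta>0$, depending only on $\beta$ and $M$, with the following property. Suppose that for some $v'$ and $\gamma\in(0,1]$,
\begin{equation}\label{crit}
\P(S=\emptyset)<c_\beta\gamma^2\quad\text{and}\quad\E\max_{y\in S^\circ}\langle z,y-\tau v'\rangle>\gamma W\ \text{ for all unit vectors }z .
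\end{equation}
Then there are $\ell$ and $\tau_1$ such that, for every $w$ with $|w-v'|\le\gamma W/(2\tau)$ and every $j\ge1$,
\[
\P\big(\eta^A_{j\tau_1}\text{ contains a copy at some }x\text{ with }|\pi(x)-j\tau_1w|\le\ell\big)\ge1-\beta .
\]
In particular $\sigma(A)\ge1-\beta$.
\end{lemma}
\begin{proof}
Let $n=\lceil C/\gamma^2\rceil$ with $C\ge16$ large, and put $\ell=n\gamma W/8$ and $\tau_1=2n\tau$. Fix a unit vector $z_0$. For $i+j$ even let $p(i,j)=jn\tau w+3i\ell z_0$. Suppose we have a copy at time $jn\tau$ whose position satisfies $|\pi(x)-p(i,j)|\le\ell$. To reach $p(i\pm1,j+1)$ in $n$ steps of duration $\tau$, we need the average displacement $y_0=(p(i\pm1,j+1)-\pi(x))/n$. This lies within $4\ell/n=\gamma W/2$ of $\tau w$, hence within $\gamma W$ of $\tau v'$. By \eqref{crit}, $\E\max_{S^\circ}\langle z,y-y_0\rangle\ge0$ for every $z$. In particular $|y_0-\tau v|\le W$.

Let $D_0=0$. At step $m+1$, form $S^\circ$ from the current copy and choose a displacement $Y\in S^\circ$ maximizing $\langle D_m,Y\rangle$. Put $D_{m+1}=D_m+y_0-Y$. Then the conditional expectation of $|D_{m+1}|^2$ is at most $|D_m|^2+4W^2$. Stop and declare failure if $S=\emptyset$ or $|D_m|>\ell$ at any step. By the maximal inequality, failure has probability at most
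\[
nc_\beta\gamma^2+4nW^2/\ell^2\le(C+1)c_\beta+256/C .
\]
This is as small as we like if $C$ is large and then $c_\beta$ is small. In the absence of failure we end with a copy within $\ell$ of the target. In either case, we examine only marks touching the tube of radius $5\ell$ and velocity $w$ that starts at $p(i,j)$.

Call $(i,j)$ open if both targets are reached from the copy held there, or if no copy is held there. Within one level, each point lies in at most three of the tubes. Apply Lemma \ref{trials} one level at a time. It shows that any finite set $I$ of sites is entirely closed with probability at most $p^{|I|}$, where $p$ is as small as we like.

The contour argument of \cite[Section 10]{Dur} now gives an open path from $(0,0)$ to $(0,2j)$ with probability at least $1-\beta$, uniformly in $j$. Indeed, a blocking contour crosses the diamond spanned by these two sites. If it has length $m$, it starts within distance $m$ of one of them and forces at least $cm$ sites to be closed. Its probability is thus at most $\sum_{m\ge1}Cm3^mp^{cm}$. An open path carries a copy to $(0,2j)$.
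\end{proof}

\section{Spreading and continuity}\label{secspread}
We now verify \eqref{crit} in one direction at a time, with $\pi=\langle u,\cdot\rangle$. First we need to recover a seed when the process leaves a region. By a \emph{family of exits} we mean an adapted set of particles of the process, each observed at a specified time, with finitely many in each bounded time interval. Given a time $t_0$, we call time $nt_0$ \emph{epoch} $n$. An exit at time $s$ is \emph{due} at the epoch lying in $[s+t_0,s+2t_0)$.

\begin{lemma}\label{exit}
Let $A$ be a seed with $\sigma(A)>1-\eps$. There are $t_0\ge2$, $R$ and $N$ such that the following hold in every truncation at $L\ge2R$.
\begin{enumerate}
\item For each $t\in[t_0-1,2t_0]$, with probability at least $1-2\eps$ the descendants of $A$ stay within distance $R$ of the origin up to time $t$, and then include a copy positioned within distance $R$.
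\item For any family of exits, one of the following occurs with probability at least $1-4\eps$.
\begin{enumerate}
\item Some exit produces a copy at its due epoch, inside the ball of radius $R$ around its site.
\item The descendants of each exit stay within distance $R$ of it and are extinct at its due epoch, and at most $N$ marks touch exits.
\end{enumerate}
\end{enumerate}
\end{lemma}
\begin{proof}
Part 1 follows from Lemma \ref{seed}, taking $t_0$ and then $R$ large.

For part 2, let $B$ contain the supports of words producing $A$ from each colour. Take the exits in order of time, and call one \emph{fresh} if its box is disjoint from those of the earlier fresh exits. Every exit lies in the enlarged box $(x+B-B)\times[s,s+1]$ of some fresh exit at $(x,s)$. Attempt to produce a copy from each fresh exit. By Lemma \ref{trials} there is $N_1$ such that, except with probability $\eps$, either there are fewer than $N_1$ fresh exits or some attempt succeeds. By part 1, the first success leads to (a) with probability at least $1-2\eps$.

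Call a fresh exit \emph{tame} if at most $N_2$ marks touch its enlarged box and the following holds for every particle started at any point of that box. Its descendants stay within distance $R$ of it up to its due epoch, and at that epoch they are either extinct or contain a copy positioned within distance $R$. These particles give rise to only finitely many distinct finite configurations at time $s+1$, and at most two due epochs are involved. So by Lemma \ref{seed}, the conditional probability of being tame exceeds $1-\eps/N_1$ if $t_0$, and then $R$ and $N_2$, are large. If there are fewer than $N_1$ fresh exits and all are tame, then (a) or (b) holds, with $N=N_1(N_2+1)$.

All of these events involve only paths that stay in balls of radius $R$, so they are unaffected by truncation at $L\ge2R$.
\end{proof}

\begin{proposition}\label{spread}
Suppose the model survives and some production has non-zero length in direction $u$. Then for every $\beta>0$, \eqref{crit} holds for some $A,\tau,v,W,v'$ and $\gamma$.
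\end{proposition}
\begin{proof}
We will use a small constant $c_1$ depending only on $C_0$, a large integer $k$, and a small $\eps$, chosen in that order. Put
\[
\delta=(7k+6)\eps+50^{-k},
\]
and assume $\delta\le c_1/6$. Take a seed with $\sigma(A)>1-\eps$, then $t_0,R,N$ from Lemma \ref{exit}, and then a large $L$ from Proposition \ref{scale}. Let $\rho=L/1000$, and take $L$ so large that $4R\le c_1\rho$.

We work with the process $\xi$ started from $A$ and truncated at $L$. Time is measured in epochs, and distances are measured after applying $\pi$. Let $S_n$ be the set of projected positions of copies in $\xi$ at epoch $n$.

\emph{Step 1: choosing a time and a frame.} Call $n$ \emph{concentrated} if there is $a_n$ such that
\[
\P(\emptyset\ne S_n\subseteq[a_n-\rho,a_n+\rho])\ge0.99 .
\]
Epochs $0$ and $1$ are concentrated, with $a_0=a_1=0$. Suppose all $n\le n_*$ are concentrated, where $n_*\ge1$. Restarting from a copy at epoch $m$ shows that $|a_{m+n}-a_m-a_n|\le3\rho$ for $m+n\le n_*$.

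Put $v=a_{n_*}/n_*$ and $b_n=a_n-nv$, and let $b=\max_{n\le n_*}|b_n|$ be attained at $n$. If $2n\le n_*$, considering $b_{2n}$ gives $2b-3\rho\le b$. Otherwise $|b_{n_*-n}|\ge b-3\rho$, and doubling that index gives $2(b-3\rho)-3\rho\le b$. So $b\le9\rho$, and in particular $|v|\le9\rho$.

Now restart from the first copy that is more than $20\rho$ from the line $n\mapsto nv$. With probability at least $0.99$ it produces a copy at epoch $n_*$ more than $10\rho$ from the line. Since $n_*$ is concentrated, it follows that
\begin{equation}\label{conf}
\P(\text{some copy at an epoch }n\le n_*\text{ is more than }20\rho\text{ from the line})\le1/50 .
\end{equation}
A living process has probability bounded below, depending on $L$, of producing such a copy at the next epoch. Indeed, any particle can produce a copy at either of two positions more than $40\rho$ apart. Since $\xi$ is alive at epoch $n_*$ with probability at least $0.99$, \eqref{conf} bounds $n_*$. Take $n_*$ maximal, so that $n_*+1$ is not concentrated. All tubes below have velocity $v$.

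\emph{Step 2: keeping a seed near the line.} Let $K=(2k+1)L$. We claim that for $1\le n\le n_*+3$,
\begin{equation}\label{stay}
\P(\text{a copy at epoch $n$ is produced inside the tube of radius }K)\ge1-\delta .
\end{equation}
First let $n\le n_*$. Consider the open tube of radius $100\rho$ up to epoch $n-1$. As exits take the points where paths first leave it, together with the particles reached inside it at epoch $n-1$. All exits are due by epoch $n$.

In case (b) of Lemma \ref{exit}, $\xi$ dies out. Moreover, descendants of exits make no leaps, and a leap from inside the tube lands on an exit. So there are at most $N$ leaps, and this case has probability at most $3\eps$ by Proposition \ref{scale}.

Hence, with probability at least $1-7\eps$, case (a) holds. A copy is then produced inside the tube of radius $2L$, either at epoch $n$, or earlier and at distance at least $100\rho-18\rho-R>20\rho$ from the line. Choose the earliest such copy. By \eqref{conf}, the probability that it appears before epoch $n$ is at most $1/50$. If it does, repeat the procedure from that copy, with the line through it and the remaining time. Within $k$ rounds we reach epoch $n$ inside radius $2kL$, except with probability $7k\eps+50^{-k}$. Up to three uses of part 1 of Lemma \ref{exit} extend this to $n\le n_*+3$.

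\emph{Step 3: the population spreads.} Let $n=n_*+2$. We claim that
\begin{equation}\label{wide}
\P(\diam S_n\ge c_1\rho)\ge c_1 ,
\end{equation}
where $\diam\emptyset=0$. Suppose not. Let $X=\max S_{n-1}$, or $X=0$ if $S_{n-1}$ is empty. Let $a$ be a median of $X$, and let $\varphi$ be the projection of $[-\infty,\infty]$ onto $[a-\rho,a+\rho]$. Put
\[
f=\varphi(\max S_n),\qquad g=-\varphi(\min S_n),
\]
with $\max\emptyset=-\infty$ and $\min\emptyset=\infty$. Both are increasing functions of $\xi$ at epoch $n$.

Outside an event of probability $\delta+4\eps+c_1\le3c_1$, the set $S_{n-1}$ is non-empty, its two extreme copies each produce a copy within $R$ at epoch $n$, and $\diam S_n<c_1\rho$. In that case $S_{n-1}$ and $S_n$ both lie within $2c_1\rho$ of $X$. Therefore
\[
\|f-\varphi(X)\|_2\le4\sqrt{c_1}\,\rho\qquad\text{and}\qquad\|f+g\|_2\le4\sqrt{c_1}\,\rho .
\]
Since $n-1$ is not concentrated, $\P(|X-a|>\rho/2)\ge0.01-3c_1\ge0.005$. As $a$ is a median, comparison with an independent copy of $X$ shows that $\varphi(X)$ has standard deviation at least $\rho/40$. Finally, $X$ is determined at least one unit of time before epoch $n$. Proposition \ref{var} therefore gives
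\[
\rho/40-4\sqrt{c_1}\,\rho\le4\sqrt{C_0c_1}\,\rho ,
\]
which is false if $c_1$ is small. This proves \eqref{wide}.

\emph{Step 4: spreading inside a tube.} Let $S$ be the set of Section \ref{secperc}, for the epoch $n+1$ and the radius $W=5K$. By \eqref{stay}, with probability at least $1-\delta$ it contains a point within $K$ of the line. Apply Lemma \ref{exit} to the points where paths of $\xi$ first leave the open tube of radius $3K$, up to epoch $n$.

In case (a), by epoch $n+1$ a copy at distance at least $3K-L$ from the line is produced inside radius $3K+2L$. Continue from the earliest such copy using \eqref{stay}. Except with probability $\delta$, this gives a point of $S$ at distance at least $2K-L$ from the line. With the point above, we get $\diam S\ge K-L\ge\rho$.

In case (b), every path of $\xi$ that reaches epoch $n+1$ stayed in the tube of radius $3K$ up to epoch $n$. Except with probability $4\eps$, the two extreme copies in $S_n$ each produce a copy at epoch $n+1$ within distance $R$. These copies are then produced inside radius $W$, so $\diam S\ge\diam S_n-2R$.

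Combining the two cases with \eqref{wide},
\[
\P(\diam S\ge c_1\rho/2)\ge c_1-2\delta-8\eps\ge c_1/2 .
\]
Removing the truncation can only enlarge $S$. So $\P(S=\emptyset)\le\delta$ and $\E\diam S\ge c_1^2\rho/4$. Choose $v'$ so that $\tau v'$ is the midpoint of $\E\min S^\circ$ and $\E\max S^\circ$. The second part of \eqref{crit} then holds with $\gamma=c_1^2/(10^5(2k+1))$. The first part holds if $k$ is large and then $\eps$ is small, because $50^{-k}=o(\gamma^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmcont}]
Couple the models with rates $r$ and $r'$ so that they share as many marks as possible. From a finite configuration and up to a fixed time, they have the same paths with probability tending to $1$ as $r'\to r$. Since $\sigma(\eta_0)=\inf_t\P(\eta_t\ne\emptyset)$, it is upper semicontinuous. This proves continuity if $\sigma(\eta_0)=0$.

Otherwise some production joins two different sites, and Proposition \ref{spread} applies for a suitable $u$. Given $\beta$, the two strict inequalities in \eqref{crit} persist for $r'$ near $r$. So $\sigma_{r'}(A)\ge1-\beta$ by Lemma \ref{block}. By Lemma \ref{seed} there is a fixed time at which, for all $r'$ near $r$, the process from $\eta_0$ contains a copy of $A$ with probability at least $\sigma_r(\eta_0)-\beta$. Thus $\sigma_{r'}(\eta_0)\ge\sigma_r(\eta_0)-2\beta$, which proves lower semicontinuity. Applying this to the dual and using \eqref{dual} gives continuity of $\nu$.
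\end{proof}

\section{Complete convergence}\label{seccomp}
From now on the model is irreducible, and distances are Euclidean. Call a velocity $v$ \emph{attainable} if for every $\beta>0$ there are a seed $A$, numbers $\ell,\tau_1$ and a neighbourhood $O$ of $v$ such that
\[
\P(\eta^A_{j\tau_1}\text{ contains a copy within }\ell\text{ of }j\tau_1w)\ge1-\beta\qquad\text{for all }w\in O,\ j\ge1 .
\]

Suppose first that the model survives and its productions have bounded length. By comparison with a branching random walk, there is $C_1$ such that, from any finite configuration and with probability tending to $1$, all paths up to time $t$ stay within $(C_1-1)t$ of the origin. For a seed $A$, form $S^\circ$ as in Section \ref{secperc}, with $\pi$ the identity, $\tau=t$, $v=0$ and $W=C_1t$. Let
\[
h_{A,t}(u)=t^{-1}\,\E\max_{y\in S^\circ}\langle u,y\rangle .
\]
This function is $C_1$-Lipschitz, and is the support function of a compact convex set. Take seeds $A_k$ with $\sigma(A_k)\to1$. Pass to a limit along a sequence $t\to\infty$ for each $k$, and then along a sequence $k\to\infty$. Such limits exist along subsequences, by compactness. The result is the support function $h_Q$ of a compact convex set $Q$, which we call a \emph{limit set}.

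\begin{lemma}\label{limit}
Every limit set has non-empty interior, and its interior points are attainable.
\end{lemma}
\begin{proof}
Fix a unit vector $u$, and apply Proposition \ref{spread} and Lemma \ref{block} with $\beta=0.1$. We obtain a seed $A$ with $\sigma(A)\ge0.9$, a time $\tau_1$, and numbers $w_-<w_+$. At each multiple $t$ of $\tau_1$, with probability at least $0.8$, the process $\eta_t^A$ contains two copies with $\langle u,x\rangle=tw_\pm+O(1)$.

Let $\sigma(A_k)\ge0.9$. By Lemma \ref{seed}, $A_k$ produces a copy of $A$ within a bounded time and distance with probability at least $0.8$. Likewise $A$ produces a copy of $A_k$ within a bounded distance, at any prescribed time in a suitable interval of length $\tau_1$, with probability at least $0.85$. These bounds on time and distance may depend on $k$. Concatenating the three stages gives
\[
\liminf_{t\to\infty}\big(h_{A_k,t}(u)+h_{A_k,t}(-u)\big)\ge0.8\cdot0.8\cdot0.7\,(w_+-w_-).
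\]
So $Q$ has positive width in every direction, and hence has non-empty interior.

Suppose $Q$ contains the ball of radius $2\kappa$ around $v'$. For suitable large $k$ and $t$ we have $h_{A_k,t}(u)>\langle u,v'\rangle+\kappa$ for all unit $u$, and $\P(S=\emptyset)$ is as small as we like. Thus \eqref{crit} holds for any given $\beta$, with $\gamma=\kappa/C_1$. By Lemma \ref{block}, $v'$ is attainable.
\end{proof}

The next lemma does not require productions of bounded length.

\begin{lemma}\label{meet}
If $v$ is attainable, then $\nu\ne\delta_0$, and \eqref{frame} holds whenever $x_t/t\to v$.
\end{lemma}
\begin{proof}
At arbitrarily large times, some ball of fixed radius contains a particle with probability at least $1/2$. The same is then true for the process started from the largest configuration, so $\nu\ne\delta_0$.

By \eqref{dual}, it remains to show that $\P(\eta_t\cap(x_t+B)\ne\emptyset)\to\sigma(\eta_0)\hat\sigma(B)$ for each finite set $B$ of particles. The upper bound holds because the process, and the dual started from $x_t+B$ at time $t$, must both be alive at time $t/2$, and these events are independent.

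For the lower bound fix $\beta$, take the corresponding $A,\ell,\tau_1,O$, and let $N$ be large. There are $s_1$ and $R_1$ such that $\eta_{s_1}$ contains a copy of $A$ within $R_1$ of the origin with probability at least $\sigma(\eta_0)-\beta$. For finite $\eta_0$ this is Lemma \ref{seed}, and for infinite $\eta_0$ it follows from Lemma \ref{trials}. By Lemma \ref{seed} for the dual, there are also $s_2$ and $R_2$ with the following property. With probability at least $\hat\sigma(B)-\beta$, at every dual time in $[s_2,s_2+\tau_1]$ the dual has at least $N$ active sites within $R_2$ of $x_t$. Choose $s$ in this interval so that $t-s-1-s_1$ is a multiple of $\tau_1$.

Condition on the marks before time $s_1$ and after time $t-s$, and suppose both events occur. Let $x$ be the position of the copy, and let $y$ be one of $N$ chosen dual sites. For large $t$, the velocity $(y-x)/(t-s-1-s_1)$ lies in $O$. So with probability at least $1-\beta$ there is a copy within $\ell$ of $y$ at time $t-s-1$. By Markov's inequality, with probability at least $1-2\beta$ this holds for at least half of the $N$ sites.

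For each of these sites, attempt a word that joins the copy to the dual particle in the remaining unit of time. Such words exist by irreducibility, and finitely many suffice, depending only on $A$ and $\ell$. By Lemma \ref{trials}, if $N$ is large then some attempt succeeds with probability at least $1-\beta$. Letting $\beta\to0$ gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmframe}]
Suppose the model survives. Delete all productions of Euclidean length greater than $R$. This alters only mappings of small total rate, so for large $R$ the resulting model survives, by Theorem \ref{thmcont}. It has spontaneous death. It is also irreducible, since irreducibility is witnessed by finitely many productions and their translates. By Lemma \ref{limit} it has a non-empty open set of attainable velocities, and these are attainable for the original model too. By Lemma \ref{meet}, $\nu\ne\delta_0$.

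Conversely, if $\nu\ne\delta_0$ then the dual survives, by \eqref{dual}. So the dual has a non-trivial upper invariant measure, and the model survives.

Assume survival. Let $U_0$ be the set of $v$ such that the original $F$-valued process satisfies \eqref{frame} whenever $x_t/t\to v$, and let $U$ be its interior. We have shown that $U\ne\emptyset$. Since the dual has seeds with $\hat\sigma$ close to $1$, the measure $\nu$ gives no mass to the zero configuration. Being translation invariant, it is carried by configurations with infinitely many active sites. So for $v\in U_0$, many sites near $tv$ are active at time $t-1$ with probability close to $\sigma(\eta_0)$. By Lemma \ref{trials}, for any seed $A$ and $\beta>0$ there is $R$ such that
\begin{equation}\label{near}
\liminf_{t\to\infty}\P(\eta_t\text{ contains a copy of $A$ within $R$ of }tv)\ge\sigma(\eta_0)-\beta .
\end{equation}

To prove convexity, let $v=(1-\theta)v_1+\theta v_2$ with $v_1,v_2\in U_0$ and $0<\theta<1$, and let $x_t/t\to v$. Let $f$ be an increasing local function vanishing at the zero configuration. Use \eqref{near} for $v_1$ at time $(1-\theta)t$, and then \eqref{frame} for $v_2$, started from the copy. This gives
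\[
\liminf_{t\to\infty}\E f(\eta_t(x_t+\cdot))\ge(\sigma(\eta_0)-\beta)\,\sigma(A)\int f\,d\nu .
\]
The upper limit is at most $\sigma(\eta_0)\int f\,d\nu$, as we see by replacing a non-empty configuration at a large fixed time with the largest one. Letting $\beta\to0$ and $\sigma(A)\to1$ shows that $v\in U_0$. So $U_0$ and $U$ are convex.

Finally, suppose productions have bounded length. By \eqref{near}, $U_0$ is contained in every limit set $Q$. By Lemmas \ref{limit} and \ref{meet}, $U_0$ contains the interior of $Q$. So every limit set equals $\overline U$.

Let $v\notin\overline U$, and choose a unit vector $u$ with $\langle u,v\rangle>h_{\overline U}(u)$. If the last assertion of the theorem fails, then by additivity some single particle has a descendant within bounded distance of $x_{t_n}$ at time $t_n$, with probability bounded below, along a sequence $t_n\to\infty$. Take seeds with $\sigma(A_k)\to1$. In unit time, $A_k$ produces a particle of the required colour with probability bounded below uniformly in $k$. By Lemma \ref{seed}, any particle produces a copy of $A_k$ within a bounded distance after some time $s_k$, again with probability bounded below uniformly in $k$.

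So at the times $t=t_n+1+s_k$, the process from $A_k$ has a copy at $tv+o(t)$ with probability at least some $p>0$ that does not depend on $k$. By \eqref{near}, for each $v'\in U$ it also has a copy at $tv'+o(t)$ with probability $\sigma(A_k)-o(1)$. A limit set $Q$ taken along these times therefore satisfies
\[
h_Q(u)\ge(1-p)\,h_{\overline U}(u)+p\,\langle u,v\rangle>h_{\overline U}(u).
\]
This contradicts $Q=\overline U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmcc}]
If the model does not survive, then $\nu=\delta_0$ by Theorem \ref{thmframe}, and the process converges to $\delta_0$ from every initial configuration. If it survives, the set $U_0$ above is non-empty and convex. It is defined in terms of the transition law alone, so $U_0=-U_0$. Hence $0\in U_0$.
\end{proof}

\section{Examples}\label{secex}
\subsection{Contact Process with Stirring}
Add to the contact process the mapping that exchanges the states of two neighbouring sites, at any fixed rate. This mapping is additive but is neither productive nor destructive. The model is irreducible and symmetric, and recovery is a death word. By Theorem \ref{thmcont} it dies out at criticality, a question left open in \cite{MMS}. By Theorem \ref{thmcc} complete convergence holds at every positive infection rate. The same conclusions hold for any summable symmetric stirring kernel, and when stirring is added to the two-stage, bipartite or household models of \cite{Fox}.

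\subsection{Long-Range Contact Process}
Let infected sites recover at a positive rate and infect at displacement $y$ at rate $J(y)$, where $\sum_yJ(y)<\infty$. There is one colour, so the model is locally irreducible whatever the kernel. By Theorem \ref{thmcont} the critical process dies out, and a process that survives still does so when $J$ is truncated at a large distance. In the terminology of \cite{BN}, every summable kernel is resilient. If $J(y)=J(-y)$ and the support of $J$ generates $\Z^d$, complete convergence holds.

\subsection{Asymmetric Contact Process}
On $\Z$, let sites recover at rate $1$, infect to the right at a large rate, and infect to the left at a rate $\mu\in(0,1)$; see \cite{Sch}. The model survives. However, the leftmost particle of a finite population drifts to the right at speed at least $1-\mu$. So $0\notin\overline U$, and the conclusion of Theorem \ref{thmcc} fails. Complete convergence is recovered in the moving frames of Theorem \ref{thmframe}.

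\subsection{Voter Model}
The nearest-neighbour voter model is additive, irreducible and symmetric, and it is a growth model in the sense of \cite{Fox}. It does not have spontaneous death. Finite populations die out, since their size is a martingale, yet $\nu$ is the point mass on the full configuration. Started from a half-space, the process never dies out, but the origin is occupied with probability tending to $1/2$. So Theorems \ref{thmcc} and \ref{thmframe} both become false if spontaneous death is omitted.

\begin{thebibliography}{99}

\bibitem{AG}
M.~Aizenman and G.~Grimmett.
Strict monotonicity for critical points in percolation and ferromagnetic models.
{\em Journal of Statistical Physics}, 63:817--835, 1991.

\bibitem{BN}
S.A. Bethuelsen and F.~Namugera.
The truncation property and continuity for the long-range contact process on $\Z^d$.
arXiv:2604.15753, 2026.

\bibitem{BGr}
C.~Bezuidenhout and L.~Gray.
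Critical attractive spin systems.
{\em Annals of Probability}, 22(3):1160--1194, 1994.

\bibitem{BG}
C.~Bezuidenhout and G.~Grimmett.
The critical contact process dies out.
{\em Annals of Probability}, 18(4):1462--1482, 1990.

\bibitem{Bla}
D.~Blackwell.
An analog of the minimax theorem for vector payoffs.
{\em Pacific Journal of Mathematics}, 6:1--8, 1956.

\bibitem{CS}
C.~Campailla and J.M. Swart.
Equivalence of finite and infinite survival and sharpness of the phase transition for additive particle systems.
arXiv:2611.11441, 2026.

\bibitem{Dur}
R.~Durrett.
Oriented percolation in two dimensions.
{\em Annals of Probability}, 12(4):999--1040, 1984.

\bibitem{DS}
R.~Durrett and R.H. Schonmann.
Stochastic growth models.
In {\em Percolation Theory and Ergodic Theory of Infinite Particle Systems}, pages 85--119. Springer, 1987.

\bibitem{Fin}
H.~Finner.
A generalization of H\"older's inequality and some probability inequalities.
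{\em Annals of Probability}, 20(4):1893--1901, 1992.

\bibitem{Fox}
E.~Foxall.
Duality and complete convergence for multi-type additive growth models.
arXiv:1410.4809, 2014.

\bibitem{GH}
G.~Grimmett and P.~Hiemer.
Directed percolation and random walk.
In {\em In and Out of Equilibrium}, pages 273--297. Birkh\"auser, 2002.

\bibitem{HS}
I.~Hartarsky and R.~Szab\'o.
Generalised oriented site percolation.
arXiv:2103.15621, 2021.

\bibitem{MMS}
R.~Marchand, I.~Marcovici and P.~Siest.
Richardson's model and the contact process with stirring: long time behavior.
arXiv:2504.03627, 2025.

\bibitem{Sch}
R.H. Schonmann.
The asymmetric contact process.
{\em Journal of Statistical Physics}, 44:505--534, 1986.

\bibitem{SS}
A.~Sturm and J.M. Swart.
Pathwise duals of monotone and additive Markov processes.
{\em Journal of Theoretical Probability}, 31:932--983, 2018.

\end{thebibliography}
\end{document}
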